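\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SpC}{\mathrm{Sp}_{2n}(\mathbb{C})}
\newcommand{\AutSp}{\mathrm{Aut}_{Sp}(\mathbb{C}^{2n})}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}

\title{A Short Proof of Parametric\\ Symplectic Jet Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
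\maketitle

\begin{abstract}
We give a short proof of the theorem of Andrist, Huang, Kutzschebauch and
Schott on interpolating holomorphic families of symplectic jets along tame
sequences in $\C^{2n}$. The solution of the symplectic Vaserstein problem is
not used. We work instead with the classical Oka--Grauert principle and an
open mapping argument for topological groups.
\end{abstract}

\section{Introduction}

Holomorphic automorphisms of $\C^n$, $n\ge2$, are flexible enough to solve
interpolation problems of Mittag-Leffler type. Rosay and Rudin \cite{RR}
singled out the tame sequences as a natural setting for such problems.
Forstneri\v{c} \cite{F99} prescribed finite jets at finitely many points,
Buzzard and Forstneri\v{c} \cite{BF} did so along a tame sequence, and Ugolini
\cite{U} allowed the jets to depend on a Stein parameter. For symplectic
automorphisms, whose study goes back to \cite{F96}, the case of one jet was
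settled by L\o w, Pereira, Peters and Wold \cite{LPPW}. The parametric theorem
along tame sequences is due to Andrist, Huang, Kutzschebauch and Schott
\cite{AHKS}. This note contains a simpler proof of their theorem.

We first fix the terminology. Put $\N=\{1,2,\dots\}$,
$\Delta=(1,\dots,1)\in\C^{2n}$ and $\omega=\sum_{i=1}^n dz_i\wedge dz_{n+i}$.
The holomorphic automorphisms $F$ of $\C^{2n}$ with $F^*\omega=\omega$ form the
group $\AutSp$, which carries the compact-open topology. A sequence $\{a_j\}$
is \emph{symplectically tame} if some element of $\AutSp$ sends $a_j$ to
$j\Delta$ for all $j\in\N$. An $m$-jet $P$ at $a$ is \emph{symplectic of order
$m$} if the coefficients of $P^*\omega-\omega$ are $O(|z-a|^m)$. This does not
depend on the representative of the jet, and for $m\ge1$ it forces the linear
part of $P$ to lie in $\SpC$.

\begin{defi}
Let $X$ be a complex space. A family of jets parametrized by $X$ is
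\emph{holomorphic} if its Taylor coefficients are holomorphic on $X$. A map
$F\colon X\to\AutSp$ is \emph{holomorphic} if $(x,z)\mapsto F_x(z)$ is.
\end{defi}

\begin{thm}[\cite{AHKS}]\label{main}
Let $X$ be a reduced Stein space and let $\{a_j\}$, $\{b_j\}$ be symplectically
tame sequences in $\C^{2n}$, $n\ge1$. For each $j\in\N$ let $m_j\ge1$, and let
$P^j_x$, $x\in X$, be a holomorphic family of $m_j$-jets at $a_j$ which send
$a_j$ to $b_j$ and are symplectic of order $m_j$. Write $Q^j\colon X\to\SpC$
for the linear part of $P^j$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $Q^j$ is null-homotopic.
\item[(b)] There is a null-homotopic holomorphic map $F\colon X\to\AutSp$ with
\[
F_x(z)=P^j_x(z)+O(|z-a_j|^{m_j+1}),\qquad z\to a_j,\quad j\in\N,\quad x\in X.
\]
\end{enumerate}
\end{thm}

The statement in \cite{AHKS} reads ``order $j$'' where we have ``order $m_j$''.
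This is a misprint: order $m_j$ is necessary for (b), whereas the $2$-jet
$z+((z_1-1)^2,0,\dots,0)$ at $\Delta$ is symplectic of order $1$ but not of
order $2$. The bound on $\dim X$ assumed in \cite{AHKS} will not be needed.

The proof in \cite{AHKS} depends on Schott's theorem \cite{S} that a
null-homotopic holomorphic map $X\to\SpC$ is a finite product of elementary
matrices. That theorem is a difficult application of Gromov's Oka principle;
see \cite{HKT} for a second proof. Given the factorization, a single jet is
realized by induction on the degree. A further induction runs over the points,
which must be moved to a sufficiently sparse sequence to make an infinite
composition converge.

We need none of these steps. Taking jets is a homomorphism between two
topological groups, and we show that it is surjective. By an open mapping lemma
it is enough to solve the problem \emph{approximately}, at finitely many points
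and over a compact set of parameters, with control on the size of the solution.
For this the inverse function theorem and the Oka--Weil theorem suffice, and
all degrees are handled at once. The topological hypothesis enters only through
Corollary \ref{cor:oka}, a special case of the Oka--Grauert principle which is
itself a consequence of Theorem \ref{main} (Remark \ref{rem:necessary}).

The closest earlier method is that of Kutzschebauch and Ramos-Peon \cite{KR}
and of Ramos-Peon and Ugolini \cite{RU}. They treat finitely many points in a
Stein manifold with the density property, without a symplectic form, and they
also avoid factorization. Their tools are the Oka principle, the parametric
Anders\'en--Lempert theorem and an induction which keeps track of homotopies.
Holomorphic homotopies, and charts made from compositions of flows, occur in
their work. The description of Hamiltonian jets by powers of linear forms is
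taken from \cite{F96,LPPW}, and shears damped by an entire function are used in
\cite{F99,BF,U,AHKS}. The open mapping lemma is a classical principle, see
\cite{P,B}. Our contribution is the reduction to that lemma, together with the
estimate in Section \ref{sec:finite} which makes it applicable.

Section \ref{sec:prelim} states the two theorems that we quote and proves two
lemmas. Section \ref{sec:finite} solves the approximate problem, and Section
\ref{sec:infinite} deduces Theorem \ref{main}.

\section{Preliminaries and Notations}\label{sec:prelim}

We write $B_k$ for the closed Euclidean ball of radius $k$ about
$0\in\C^{2n}$, and $\|\cdot\|_L$ for the supremum norm over a set $L$. Apart
from basic facts on holomorphic functions and Lie groups, we use the following
two theorems.

\begin{theorem}[Oka--Weil; see \cite{Fbook}]\label{okaweil}
Let $Y$ be a reduced Stein space and $L\subset Y$ a compact $\cO(Y)$-convex
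set. Every function holomorphic near $L$ is a uniform limit on $L$ of functions
in $\cO(Y)$.
\end{theorem}

\begin{theorem}[Oka--Grauert principle \cite{G,C}; see
{\cite[Chapter 5]{Fbook}}]\label{grauert}
Let $Y$ be a reduced Stein space, $Y'\subset Y$ a closed analytic subset and
$G$ a complex Lie group. If a holomorphic map $Y'\to G$ extends continuously to
$Y$, then it extends holomorphically to $Y$.
\end{theorem}

\begin{cor}\label{cor:oka}
Let $X$ be a reduced Stein space and $Q\colon X\to\SpC$ holomorphic and
null-homotopic. There is a holomorphic map $A\colon X\times\C\to\SpC$ with
$A(x,0)=I$ and $A(x,1)=Q(x)$.
\end{cor}

\begin{proof}
As $\SpC$ is connected, there is a homotopy $X\times[0,1]\to\SpC$ from $I$ to
$Q$. Extend it to $X\times\C$ by a retraction $\C\to[0,1]$, and apply Theorem
\ref{grauert} with $Y'=X\times\{0,1\}$.
\end{proof}

For $v\in\C^{2n}$ let $\lambda_v(z)=\omega(z,v)$. If $f$ is an entire function,
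the \emph{shear}
\[
z\mapsto z+f(\lambda_v(z))\,v
\]
belongs to $\AutSp$. Indeed, its derivative has the form
$u\mapsto u+a\,\omega(u,v)v$, which preserves $\omega$, and since
$\lambda_v(v)=0$ its inverse is the shear given by $-f$. We shall only use
directions in
\[
\Omega=\{v\in\C^{2n}:\lambda_v(\Delta)=1,\ |v|<1\}.
\]
This is an open subset of an affine hyperplane which misses $0$. It is not
empty, as it contains $\frac1{2n}(-1,\dots,-1,1,\dots,1)$, with $n$ entries of
each sign. We have
\begin{equation}\label{eq:omega}
\lambda_v(j\Delta)=j,\qquad |\lambda_v(z)|\le|z|\qquad(v\in\Omega).
\end{equation}

Let $G_m$ be the group, under composition, of $m$-jets at $0$ which fix $0$ and
are symplectic of order $m$. It is defined by polynomial equations in the
Taylor coefficients, so it is an affine algebraic group and hence a complex Lie
group. We regard it as a closed group of matrices, acting by
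$f\mapsto f\circ P^{-1}$ on $\C[z]/(z_1,\dots,z_{2n})^{m+1}$, and we fix an
operator norm $\|\cdot\|$. The identity is denoted by $1$. For $v\in\Omega$,
$1\le r\le m$ and $c\in\C$, let $E_{v,r}(c)\in G_m$ be the jet of the shear
$z\mapsto z+c\,\lambda_v(z)^r v$.

\begin{lemma}\label{lem:chart}
For every $m\ge1$ there are a finite set
$\Sigma_m=\{(v_1,r_1),\dots,(v_d,r_d)\}$ in $\Omega\times\{1,\dots,m\}$ and a
constant $C_m$ such that
\[
\varphi(c)=E_{v_1,r_1}(c_1)\cdots E_{v_d,r_d}(c_d)
\]
maps a neighborhood of $0\in\C^d$ biholomorphically onto a neighborhood of
$1\in G_m$, and $\sum_i|c_i|\le C_m\|\varphi(c)-1\|$ on the former
neighborhood.
\end{lemma}

\begin{proof}
A tangent vector to $G_m$ at $1$ is a polynomial vector field $V$ of degree at
most $m$ with $V(0)=0$ and $d(\iota_V\omega)=O(|z|^m)$. The coefficients of
$d(\iota_V\omega)$ have degree less than $m$, so they vanish. Thus
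$\iota_V\omega=dH$, where $H$ is a sum of homogeneous polynomials of degrees
$2,\dots,m+1$.

The powers $\lambda_v^s$, $v\in\Omega$, span the homogeneous polynomials of
degree $s$. To see this, let $\mu$ be a linear functional which annihilates
them. The homogeneous polynomial $v\mapsto\mu(\lambda_v^s)$ vanishes on the
open cone $\C^*\Omega$, hence identically. Its coefficients are nonzero
multiples of the numbers $\mu(z^\alpha)$, $|\alpha|=s$, so $\mu=0$.

The field $\lambda_v^r v=E_{v,r}'(0)$ is tangent to $G_m$, and its contraction
with $\omega$ is $-d(\lambda_v^{r+1})/(r+1)$. Therefore these fields, with
$v\in\Omega$ and $1\le r\le m$, span the tangent space at $1$. Choose
$\Sigma_m$ so that the corresponding fields form a basis. Then $d\varphi_0$ is
an isomorphism onto that tangent space, and both assertions follow.
\end{proof}

For completeness we prove the open mapping principle in the form that we need.

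\begin{lemma}\label{lem:open}
Let $\rho\colon\cA\to\cJ$ be a continuous homomorphism of metrizable
topological groups, where $\cA$ admits a complete metric and $\cJ$ is
connected. Suppose that $\overline{\rho(U)}$ is a neighborhood of the identity
whenever $U$ is. Then $\rho$ is surjective.
\end{lemma}

\begin{proof}
For an open set $U\subset\cA$ let $U^*$ be the interior of
$\overline{\rho(U)}$. By the hypothesis and translation, $\rho(U)\subset U^*$.
The subgroup $\overline{\rho(\cA)}$ is open and closed, so $\cA^*=\cJ$.

Fix $h\in\cJ$, and call a pair $(U,V)$ of open subsets of $\cA$ \emph{linked}
if $U^*\cap hV^*\neq\emptyset$. The pair $(\cA,\cA)$ is linked. If $(U,V)$ is
linked, the open set $hV^*$ meets $\overline{\rho(U)}$, so it contains a point
$\rho(u)$ with $u\in U$. Then $(U',V)$ is linked for every open neighborhood
$U'$ of $u$. The set $V$ can be shrunk in the same way. Shrinking the two sets
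alternately, we obtain linked pairs $(U_k,V_k)$ with
$\overline{U_{k+1}}\subset U_k$, $\overline{V_{k+1}}\subset V_k$ and diameters
tending to $0$.

By completeness, $U_k$ and $V_k$ shrink to points $u$ and $v$. By continuity,
any closed neighborhood of $\rho(u)$ contains $U_k^*$ for large $k$, and any
closed neighborhood of $h\rho(v)$ contains $hV_k^*$ for large $k$. These two
sets meet, so $\rho(u)=h\rho(v)$. Hence $h=\rho(uv^{-1})$.
\end{proof}

\section{Approximate interpolation at finitely many points}\label{sec:finite}

Fix $X$ and the integers $m_j$. We include the homotopy variable among the
parameters by setting $Y=X\times\C$, with points $y=(x,t)$. Exhaust $X$ by
compact $\cO(X)$-convex sets $T_k\subset\operatorname{int}T_{k+1}$. The sets
$L_k=T_k\times\{|t|\le k\}$ are $\cO(Y)$-convex and exhaust $Y$.

Let $\cA$ be the group of biholomorphic maps $(y,z)\mapsto(y,F_y(z))$ of
$Y\times\C^{2n}$ such that
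\[
F_y^*\omega=\omega,\qquad F_y(j\Delta)=j\Delta\quad(j\in\N),\qquad
F_{(x,0)}=\id .
\]
Give it the metric
\[
d(F,F')=\sum_{k\ge1}2^{-k}\min\bigl\{1,\ \|F-F'\|_{L_k\times B_k}
+\|F^{-1}-F'^{-1}\|_{L_k\times B_k}\bigr\}.
\]
Composition is continuous for locally uniform convergence, so $\cA$ is a
topological group. The metric is complete: along a Cauchy sequence the maps and
their inverses converge to mutually inverse holomorphic maps, and the three
conditions pass to the limit. The sets
\[
U_k=\bigl\{F\in\cA:\ |F_y^{\pm1}(z)-z|<1/k\ \text{ for all }
y\in L_k,\ z\in B_k\bigr\}
\]
form a neighborhood basis at the identity.

Let $\cO_0(Y)$ consist of the holomorphic functions with $c(x,0)=0$, and let
$\cO_0(Y,G_m)$ be the group of holomorphic maps $h\colon Y\to G_m$ with
$h(x,0)=1$, with the topology of locally uniform convergence. The product
\[
\cJ=\prod_{j\in\N}\cO_0(Y,G_{m_j})
\]
is a metrizable topological group. It is connected, since the path
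$s\mapsto h(x,st)$, $0\le s\le1$, joins the identity to $h$. For $F\in\cA$ let
$\rho_j(F)(y)$ be the $m_j$-jet at $0$ of $z\mapsto F_y(j\Delta+z)-j\Delta$.
Then $\rho=(\rho_j)\colon\cA\to\cJ$ is a homomorphism, and it is continuous by
the Cauchy estimates.

\begin{prop}\label{prop:approx}
For every $k\in\N$, the closure of $\rho(U_k)$ is a neighborhood of the
identity in $\cJ$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:approx}}

We first approximate a family of jets by a product of the jets $E_{v,r}(c)$,
and then replace each factor by a shear.

\subsubsection{Approximate factorization}

For $h\in\cO_0(Y,G_m)$ put
\[
\ell_k(h)=k\,\|h^{-1}\|_{L_k}\,\|\partial h/\partial t\|_{L_k}.
\]
By the Cauchy estimates $\ell_k$ is continuous, and $\ell_k(1)=0$.

\begin{lemma}\label{lem:factor}
Let $h\in\cO_0(Y,G_m)$, $k\le l$ and $\eta>0$. There is a finite product
$\tilde h=\prod_i E_{v_i,r_i}(c_i)$, with $(v_i,r_i)\in\Sigma_m$ (repetitions
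allowed) and $c_i\in\cO_0(Y)$, such that
\[
\|\tilde h-h\|_{L_l}<\eta\qquad\text{and}\qquad
\sum_i\|c_i\|_{L_k}<d\,C_m\,\ell_k(h)+\eta ,
\]
where $d=\dim G_m$.
\end{lemma}

\begin{proof}
For $N\in\N$ write $h=g_1g_2\cdots g_N$, where
\[
g_\nu(x,t)=h\bigl(x,\tfrac{\nu-1}{N}t\bigr)^{-1}\,
h\bigl(x,\tfrac{\nu}{N}t\bigr).
\]
Integrating $\partial h/\partial t$ from $\frac{\nu-1}{N}t$ to
$\frac{\nu}{N}t$ gives
\[
\|g_\nu-1\|_{L_k}\le\ell_k(h)/N,\qquad \|g_\nu-1\|_{L_l}\le\ell_l(h)/N .
\]
Take $N$ so large that every $g_\nu(L_l)$ lies in the chart of Lemma
\ref{lem:chart}. Near $L_l$ we then have $g_\nu=\varphi(c^\nu)$. The $d$
components of $c^\nu$ are holomorphic near $L_l$, vanish for $t=0$, and are
bounded on $L_k$ by $C_m\ell_k(h)/N$. So near $L_l$ the map $h$ is exactly a
product of $dN$ factors $E_{v,r}(c)$, and the norms $\|c\|_{L_k}$ add up to at
most $d\,C_m\ell_k(h)$.

By Theorem \ref{okaweil}, each of these finitely many functions $c$ can be
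approximated on $L_l$ by some $\tilde c\in\cO(Y)$. Then
$\tilde c(x,t)-\tilde c(x,0)$ lies in $\cO_0(Y)$ and also approximates $c$ on
$L_l$. Sufficiently close approximations give both inequalities.
\end{proof}

Note that the bound over $L_k$ does not depend on $l$ or on the number of
factors.

\subsubsection{Shears which change a single jet}

For $j\in\N$, the Weierstrass theorem provides an entire function $w_j$ with
$w_j(j)=1$ and a zero of order $m_i+1$ at each $i\in\N\setminus\{j\}$. For
integers $M\ge0$ set
\[
\chi_{j,M}(\zeta)=1-\bigl(1-(\zeta/j)^M w_j(\zeta)\bigr)^{m_j+1}.
\]
Then $\chi_{j,M}(\zeta)=\delta_{ij}+O(|\zeta-i|^{m_i+1})$ at every $i\in\N$,
and $\chi_{j,M}\to0$ as $M\to\infty$, uniformly on compact subsets of
$\{|\zeta|<j\}$. For $(v,r)\in\Sigma_{m_j}$ define
\[
W^M_{j,v,r}(z)=\chi_{j,M}(\lambda_v(z))\,(\lambda_v(z)-j)^r\,v .
\]
If $c\in\cO_0(Y)$, the family of shears
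\begin{equation}\label{eq:shear}
S_y(z)=z+c(y)\,W^M_{j,v,r}(z)
\end{equation}
belongs to $\cA$, and its inverse is obtained by changing $c$ to $-c$. By
\eqref{eq:omega} we have, for every $M$,
\begin{equation}\label{eq:jets}
\rho_j(S)=E_{v,r}(c),\qquad \rho_i(S)=1\quad(i\neq j),
\end{equation}
and moreover
\begin{equation}\label{eq:far}
\lim_{M\to\infty}\|W^M_{j,v,r}\|_{B_{k+1}}=0\qquad\text{if } j>k+1 .
\end{equation}

\subsubsection{Composing the shears}

Fix $k$. Let $R$ be the largest of the finitely many numbers
$\|W^0_{j,v,r}\|_{B_{k+1}}$ with $j\le k+1$ and $(v,r)\in\Sigma_{m_j}$, and put
$D_j=C_{m_j}\dim G_{m_j}$. The condition
\begin{equation}\label{eq:nbhd}
R\sum_{j\le k+1}D_j\,\ell_k(h_j)<\frac1k
\end{equation}
defines an open neighborhood of the identity in $\cJ$. Let $h=(h_j)$ satisfy
it. To prove that $h\in\overline{\rho(U_k)}$, we must find, for each $l>k$ and
each small $\eta>0$, some $F\in U_k$ with
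\begin{equation}\label{eq:goal}
\|\rho_j(F)-h_j\|_{L_l}<\eta\qquad(j=1,\dots,l).
\end{equation}

Apply Lemma \ref{lem:factor} to $h_1,\dots,h_l$. Replace each factor
$E_{v,r}(c)$ of $\tilde h_j$ by the shear \eqref{eq:shear}, using the exponent
$0$ if $j\le k+1$ and a common exponent $M$ if $j>k+1$. Let $F\in\cA$ be the
composition of all these shears, keeping the order of the factors within each
$\tilde h_j$. By \eqref{eq:jets}, $\rho_j(F)=\tilde h_j$ for $j\le l$. So
\eqref{eq:goal} holds for every choice of $M$.

Let $\sigma$ be the sum of $\|c\|_{L_k}\|W\|_{B_{k+1}}$ over all the shears
$z+cW$ occurring in $F$. Those with $j\le k+1$ contribute at most
$R\sum_{j\le k+1}(D_j\ell_k(h_j)+\eta)$, which is less than $1/k$ for small
$\eta$ by \eqref{eq:nbhd}. The contribution of the others tends to $0$ as
$M\to\infty$, by \eqref{eq:far}. Choose $M$ so that $\sigma<1/k$.

Now take $y\in L_k$ and $z\in B_k$, and apply the shears to $z$ one after
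another. While the point is in $B_{k+1}$, each shear moves it by at most its
own term in $\sigma$. Since $\sigma<1$, the point never leaves $B_{k+1}$, and
so $|F_y(z)-z|\le\sigma<1/k$. The same argument applies to $F_y^{-1}$, which
consists of the shears $z-cW$ in the opposite order. Hence $F\in U_k$, and
Proposition \ref{prop:approx} is proved. \qed

\section{Interpolation at infinitely many points: Proof of Theorem
\ref{main}}\label{sec:infinite}

Suppose that (b) holds. Then $Q^j(x)$ is the derivative of $F_x$ at $a_j$.
Taking this derivative is a continuous map $\AutSp\to\SpC$, so $Q^j$ is
null-homotopic.

Suppose that (a) holds. Choose $\Phi,\Psi\in\AutSp$ with
$\Phi(a_j)=\Psi(b_j)=j\Delta$. The jets $\Psi\circ P^j_x\circ\Phi^{-1}$ satisfy
the same hypotheses, since their linear parts differ from $Q^j$ only by
constant symplectic factors. If $F$ solves the problem for them, then
$\Psi^{-1}\circ F\circ\Phi$ solves the original one. We may thus assume that
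$a_j=b_j=j\Delta$. In the coordinate $z-j\Delta$, the family $P^j$ becomes a
holomorphic map $X\to G_{m_j}$.

For $t\neq0$ let $P^j_{x,t}(z)=t^{-1}P^j_x(tz)$. This jet lies in $G_{m_j}$,
because a homothety multiplies $\omega$ by a constant. It is a polynomial in
$t$, with value $Q^j(x)\in\SpC\subset G_{m_j}$ at $t=0$. Let $A_j$ be the map
given by Corollary \ref{cor:oka} for $Q^j$, and put
\[
h_j(x,t)=A_j(x,t)\,Q^j(x)^{-1}\,P^j_{x,t}.
\]
Then $h_j\colon Y\to G_{m_j}$ is holomorphic, $h_j(x,0)=1$ and
$h_j(x,1)=P^j_x$. In particular $h=(h_j)\in\cJ$.

By Proposition \ref{prop:approx} and Lemma \ref{lem:open}, the homomorphism
$\rho\colon\cA\to\cJ$ is surjective. Choose $F\in\cA$ with $\rho(F)=h$. The
holomorphic map $x\mapsto F_{(x,1)}\in\AutSp$ has the jet $P^j_x$ at $j\Delta$
for every $j$, and the maps $x\mapsto F_{(x,t)}$, $0\le t\le1$, form a homotopy
from the constant map $\id$ to it. This proves (b). \qed

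\begin{Rem}\label{rem:necessary}
Corollary \ref{cor:oka} can be recovered from Theorem \ref{main}. Take
$a_j=b_j=j\Delta$ and $m_j=1$, with $Q^2=Q$ and $Q^j=I$ for $j\neq2$, and let
$A(x,t)$ be the derivative of $F_x$ at $(1+t)\Delta$. So every proof of Theorem
\ref{main} yields this much of the Oka--Grauert principle, and the proof above
uses no more of it.
\end{Rem}

\end{document}
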